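# Stable Laws and Asymptotically Exact Error Bars for Single-Thread Quantum Monte Carlo

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-thread quantum Monte Carlo estimates an energy from $N$ overlapping products of $p$ correlated weights. We derive the limiting distribution of this estimator for finite Hamiltonian matrices without a sign problem, under a generic non-lattice condition. As $(\log N)/p$ grows, the estimator is first inconsistent, then has a stable error with two heavy tails, and finally has a Gaussian error. We construct asymmetric error bars from the data alone and prove that their coverage is asymptotically exact in both of the last two regimes and at the transition between them. We also find the optimal rate of convergence to the ground state energy. For sufficiently many copies of any given system, the optimum lies in the stable regime.

## I. Introduction

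Projector Monte Carlo removes the bias of a trial function by multiplying consecutive weights along a random walk. Hetherington [1] observed that the distribution of the resulting estimator changes with the length of the simulation. Moodley [2] proposed fitting it with a rescaled sum of independent lognormal variables and reading asymmetric error bars off the fit. The form of the distribution was assumed there, and the coverage of the error bars was not established.

Sums of *independent* products of independent factors are well understood [3–6]. They have two critical sample sizes, one for the law of large numbers and one for the central limit theorem. Below the second, the limit in the non-lattice case is a totally skewed stable law. Our thresholds are the Markov analogues of these. Rohwer, Angeletti and Touchette [7] pointed out that Gaussian error bars are inadequate between such thresholds. Related results with dependence concern the maximum of overlapping sums [8] and positive sums of correlated Gaussian exponentials [9]. None of these covers the single-thread estimator, which is a ratio with signed numerator terms, Markov-dependent factors and overlapping products.

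We borrow two further ideas. One is the description of heavy-tailed time series by clusters of extremes [10–12]. The other is the subsampling of self-normalized sums [13,14], recently extended to sequential simulation in Ref. [15]. These theories concern a fixed process with a fixed scaling exponent, as do the heavy tails caused by nodes of a trial function [16]. In our problem every weight is bounded, and the tail index depends on the sample size itself.

In this paper we obtain three results that are, to our knowledge, new. Sections III–V derive the limiting distribution of the estimator. In the intermediate regime it is neither a blocked lognormal nor the totally skewed law of independent products. Section VI gives a recipe for error bars and proves its coverage, without requiring the user to know the regime. Section VII determines the best accuracy for the ground state energy and shows when it lies outside the Gaussian regime.

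## II. The Estimator and Its Standard Error

Let $\mathcal H$ be a finite, real, symmetric, irreducible matrix with nonpositive off-diagonal elements and lowest eigenvalue $E_0$. For $\tau>0$, all elements of $G=e^{-\tau\mathcal H}$ are positive. Given a trial function $\psi>0$, define

$$
g(x)=\frac{(G\psi)(x)}{\psi(x)},\qquad P(x,y)=\frac{G(x,y)\psi(y)}{(G\psi)(x)},\qquad E_L(x)=\frac{(\mathcal H\psi)(x)}{\psi(x)} .
$$

The transition matrix $P$ is reversible with respect to $\mu(x)\propto\psi(x)(G\psi)(x)$. Let $S_t$ be the stationary chain and put $W_t=\prod_{i=0}^{p-1}g(S_{t+i})$. We call the time interval entering $W_t$ a window. Inserting the definitions gives

$$
\frac{\mathbb E[W_0E_L(S_p)]}{\mathbb E W_0}=\frac{\langle\psi|G^{p+1}\mathcal H|\psi\rangle}{\langle\psi|G^{p+1}|\psi\rangle}\equiv E^{(p)},
$$

which tends to $E_0$. This is the single-thread method [2,17], with the end-point factors absorbed into a shift of $p$ by one.

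Each of $K$ independent runs supplies $U_j=\sum_{t=1}^MW_tE_L(S_{t+p})$ and $D_j=\sum_{t=1}^MW_t$. For a set $J$ of runs, the pooled estimate and its standard error are

$$
\hat E_J=\frac{\sum_JU_j}{\sum_JD_j},\qquad s_J=\frac{\big[\sum_J(U_j-\hat E_JD_j)^2\big]^{1/2}}{\sum_JD_j}. \tag{1}
$$

We drop the subscript when all runs are used. The case $K=1$ describes one member of the ensemble studied in Ref. [2].

We assume throughout that the weights are *non-lattice*: there is no real $v\ne0$ for which $g(x)^{iv}$ is independent of $x$. Such a condition is needed even for independent products [6], and Sec. VII verifies it for the model of Ref. [2]. It implies that $\psi$ is not an eigenvector. The function $f=E_L-E_0$ is then nonconstant, and it averages to zero with the positive weight $\phi\psi$, where $\phi$ is the ground state. Hence $f$ takes both signs.

Write $N=KM$ and $n=\log N$. We keep $\mathcal H,\psi,\tau$ fixed, allow any sequence $K\ge1$, and take

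$$
p\to\infty,\qquad M\to\infty,\qquad n/p\to c\in(0,\infty]. \tag{2}
$$

The constants $C<\infty$ and $\rho\in(0,1)$ do not depend on $p,M,K$ and may change from line to line. The symbol $\Rightarrow$ denotes convergence in distribution.

## III. The Characteristic Exponent

Let $e^{\Lambda(\theta)}$ be the largest eigenvalue of $T_\theta(x,y)=g(x)^\theta P(x,y)$. Normalize its positive right and left eigenvectors by $\mu\cdot r_\theta=\sum_y l_\theta(y)=1$, and put $\kappa_\theta=1/(l_\theta\cdot r_\theta)$. By the Perron–Frobenius theorem, locally uniformly in $\theta$,

$$
T_\theta^k(x,y)=e^{k\Lambda(\theta)}\big[\kappa_\theta r_\theta(x)l_\theta(y)+O(\rho^k)\big],\qquad \mathbb EW_0^\theta\sim\kappa_\theta e^{p\Lambda(\theta)}. \tag{3}
$$

The function $\Lambda$ is analytic and $\Lambda(0)=0$. Its second derivative is the asymptotic variance of $A_k=\sum_{i=0}^{k-1}\log g(S_i)$ in the chain tilted by $\theta$. This variance vanishes only if $\log g(x)$ has the form $\mathrm{const}+u(y)-u(x)$ on all transitions. Taking $x=y$ excludes this, so $\Lambda''>0$. Therefore

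$$
I(\theta)=\theta\Lambda'(\theta)-\Lambda(\theta)
$$

increases strictly from $I(0)=0$. We define the *characteristic exponent* $\alpha\in(0,2]$ by

$$
I(\alpha)=\min\{c,I(2)\}. \tag{4}
$$

For $c\le I(2)$ we also need the scale $b$ of the largest weights. By the intermediate value theorem there is a sequence $a=a_p\to\alpha$ solving the first of the equations

$$
N\kappa_ae^{-pI(a)}=a\sqrt{2\pi p\Lambda''(a)},\qquad b=e^{p\Lambda'(a)}, \tag{5}
$$

and the second defines $b$.

Two estimates underlie what follows. The first is the local limit theorem

$$
\sqrt{2\pi k\Lambda''(\theta)}\,e^{-k\Lambda(\theta)}\,
\mathbb E_x\big[e^{\theta A_k};\,A_k-k\Lambda'(\theta)\in\mathcal I,\ S_k=y\big]\to\kappa_\theta r_\theta(x)l_\theta(y)|\mathcal I| . \tag{6}
$$

It holds uniformly for $\theta$ in compact sets and intervals $\mathcal I$ in a bounded set. The left side is also bounded uniformly over all unit intervals.

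This is the usual Fourier argument [18], for which we check the inputs. The Fourier transform of the weighted law of $A_k$ is $T^k_{\theta+iv}(x,y)$. For small $v$, analytic perturbation of Eq. (3) bounds it by $Ce^{k\Lambda(\theta)-k\Lambda''(\theta)v^2/4}$ and gives the Gaussian limit on the scale $v\sim k^{-1/2}$. For $v\neq0$, the non-lattice condition gives $|T^2_{\theta+iv}(x,y)|<T^2_\theta(x,y)$ for all $x,y$. Compact sets of nonzero $v$ therefore contribute exponentially little, uniformly in $\theta$. Inversion against test functions with compactly supported Fourier transform yields both assertions.

The second estimate controls the overlap. Take up to three windows, repetitions allowed, whose starting times $t_j$ span a distance $d$. Let $\overline W$ be the geometric mean of their weights. For $\theta$ in a compact subset of $(0,\infty)$, every $j$ and every $z>0$, we claim that

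$$
\mathbb E\,\overline W^{\theta}\le C\rho^{\min(d,p)}e^{p\Lambda(\theta)}, \tag{7}
$$

$$
\mathbb E\big[\overline W^{\theta};\ z<W_{t_j}\le ez\big]\le C\rho^{\min(d,p)}p^{-1/2}e^{p\Lambda(\theta)}. \tag{8}
$$

Indeed, $\overline W=\prod_i g(S_i)^{\nu_i}$, where $\sum\nu_i=p$ and $\nu_i\in\{0,\frac13,\frac12,\frac23,1\}$ is constant on each of at most five intervals. Equation (3) bounds the left side of Eq. (7) by $C\exp\sum_i\Lambda(\theta\nu_i)$. Strict convexity gives $\Lambda(\theta\nu)\le\nu[\Lambda(\theta)+\log\rho]$ for $0\le\nu\le\frac23$. The exponents $\nu_i<1$ add up to $\min(d,p)$, which proves Eq. (7).

For $d\ge p/2$, Eq. (8) follows by increasing $\rho$. For $d<p/2$, the windows share a stretch of $k>p/2$ steps. Fix all states outside its interior. The restriction on $W_{t_j}$ then confines the sum of $\log g$ over the stretch to a unit interval. By the bound following Eq. (6), this replaces the factor $T_\theta^k(x,y)$ by at most $Ck^{-1/2}T^k_\theta(x,y)$, which proves Eq. (8).

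For $\theta=a$, Eq. (5) shows that the right side of Eq. (8) is at most $C\rho^{\min(d,p)}b^a/N$.

## IV. Constructing the Distribution of One Block

For a block of $\ell\le n^5$ consecutive windows, define

$$
X_t=W_t\big[E_L(S_{t+p})-E^{(p)}\big],\qquad Y=\sum_{t=1}^{\ell}X_t,\qquad W^*=\max_{1\le t\le \ell}W_t .
$$

Then $\mathbb EY=0$ and $|Y|\le C\sum_t W_t$. In this section $c\le I(2)$, so that $\ell=O(p^5)$.

### A. Moment bounds

For all $z>0$ and all large $p$,

$$
\frac N\ell\,\mathbb E\big[|Y/b|^q;\,W^*\le zb\big]\le Cz^{q-a}\qquad(q\in\{1,2,3\},\ q>\alpha), \tag{9}
$$

$$
\frac N\ell\,\mathbb E\big[|Y/b|^q;\,W^*>zb\big]\le Cz^{q-a}\qquad(q\in\{0,1\},\ q<\alpha). \tag{10}
$$

To obtain Eq. (9), expand $(\sum W_t)^q$ into terms $\overline W^q$. If the largest factor of a term lies in $(zbe^{-i-1},zbe^{-i}]$, the term is at most $\overline W^a(zbe^{-i})^{q-a}$. Apply Eq. (8) and sum over $i\ge0$. The remaining sum of $\rho^{\min(d,p)}$ over all terms is $O(\ell)$.

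For Eq. (10) with $q=1$, we sum $W_{t'}$ over pairs with $W_{t'}\le W_t$ and $W_t>zb$. Since $a<3$, such a pair satisfies

$$
W_{t'}\le W_t(W_{t'}/W_t)^{a/3}=\overline W^aW_t^{1-a},\qquad \overline W=(W_{t'}W_t^2)^{1/3}.
$$

We then apply Eq. (8) on the ranges $(zbe^{i},zbe^{i+1}]$ of $W_t$. The case $q=0$ is a union bound over the same ranges.

### B. The cluster around a large weight

A large weight makes its neighbors large too. Their relative sizes depend only on the states near the two ends of the window. We describe these states by independent two-sided Markov chains $\xi$ and $\zeta$, with $T,r,l,\Lambda$ evaluated at $\alpha$:

| Chain | Law at time 0 | Forward step $x\to y$ | Backward step $x\to y$ |
|---|---|---|---|
| $\xi$ (left end) | $\mu(x)r(x)$ | $e^{-\Lambda}T(x,y)r(y)/r(x)$ | $P(x,y)$ |
| $\zeta$ (right end) | $l(x)$ | $P(x,y)$ | $e^{-\Lambda}l(y)T(y,x)/l(x)$ |

By Eq. (3), under the density $W_0^\alpha/\mathbb EW_0^\alpha$ the states $(S_i,S_{p+i})_{|i|\le d}$ converge in law to $(\xi_i,\zeta_i)_{|i|\le d}$ for each fixed $d$. Applying Eq. (6) instead to the middle $p-2d$ steps, and using Eq. (5), gives

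$$
N\,\mathbb P\big(W_0/b\in dz,\ (S_i,S_{p+i})_{|i|\le d}\in\cdot\,\big)\to\alpha z^{-\alpha-1}dz\ \mathbb P\big((\xi_i,\zeta_i)_{|i|\le d}\in\cdot\,\big) \tag{11}
$$

weakly on compact intervals of $z>0$. The ratios $W_k/W_0$ thus become

$$
\Theta_k=\prod_{i=0}^{k-1}\frac{g(\zeta_i)}{g(\xi_i)}\quad(k\ge0),\qquad
\Theta_k=\prod_{i=k}^{-1}\frac{g(\xi_i)}{g(\zeta_i)}\quad(k<0).
$$

Equation (7) for the windows $(0,0,k)$ gives $\mathbb E\Theta_k^{\alpha/3}\le C\rho^{|k|}$, so $\sum\Theta_k<\infty$ almost surely. Let $\mathcal A$ be the event that $\Theta$ first attains its maximum at $k=0$, and set

$$
Q=\sum_{k\in\mathbb Z}\Theta_kf(\zeta_k),\qquad C_\pm=\mathbb E\big[\max(\pm Q,0)^\alpha;\mathcal A\big]. \tag{12}
$$

We claim that if $\ell\to\infty$, $0<z_0<z_1<\infty$, and $h$ is continuous with at most quadratic growth, then

$$
\frac N\ell\,\mathbb E\big[h(Y/b);\,z_0b<W^*\le z_1b\big]\to\int_{z_0}^{z_1}\mathbb E[h(zQ);\mathcal A]\,\alpha z^{-\alpha-1}dz. \tag{13}
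$$

First let $h$ be bounded and Lipschitz. Split the expectation according to the first position of the maximum. Each position contributes $O(1/N)$, so those within a fixed distance $d$ of the ends of the block are negligible. Shift any other position to zero. Since $\min(z,1)\le z^{a/3}$, Eq. (8) gives

$$
N\sum_{d<|k|\le\ell}\mathbb E\big[\min(W_k/W_0,1);\,z_0b<W_0\le z_1b\big]\le C(\rho^d+\ell\rho^p).
$$

This bounds the contribution of the event that a window beyond distance $d$ reaches $W_0$. Off that event, it bounds the contribution of those windows to $Y/W_0$. The remaining windows are governed by Eq. (11). Letting $p\to\infty$ and then $d\to\infty$ proves Eq. (13) for such $h$.

Equation (9) with $q=3$ supplies the uniform integrability needed for general $h$. By Fatou's lemma it also gives $\mathbb E[|Q|^3;\mathcal A]<\infty$, so $C_\pm$ are finite.

### C. Both tails are present

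The signed terms of a cluster could conceivably cancel. We show that in fact

$$
C_+>0\qquad\text{and}\qquad C_->0. \tag{14}
$$

Choose states with $q_0=g(y_-)/g(y_+)<1$, and a state $y$ with $f(y)\neq0$. Condition on the following event, which has positive probability:

$$
(\xi_i,\zeta_i)=\begin{cases}(y_-,y_+),&-d\le i<0,\\ (y,y),&0\le i<j,\\ (y_+,y_-),&j\le i\le j+d.\end{cases}
$$

Then $\Theta_k=1$ for $0\le k\le j$, and $\Theta$ falls by a factor $q_0$ at each of the next $d$ steps on either side.

The law of $(\xi_0,\zeta_0)$ has full support, so the bound on $\mathbb E\Theta_k^{\alpha/3}$ holds from every starting pair. By the Markov property, the sum of all remaining $\Theta_k^{\alpha/3}$ has conditional mean at most $Cq_0^{d\alpha/3}$. For large $d$, this sum is below one with positive probability. In that case $\mathcal A$ occurs and

$$
|Q-jf(y)|\le\Big(1+\frac2{1-q_0}\Big)\max|f| .
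$$

For large $j$, therefore, $Q$ has the sign of $f(y)$. Since $f$ takes both signs, Eq. (14) follows.

## V. Constructing the Distribution of the Estimator

We have $\hat E-E^{(p)}=\Sigma/D$, where $\Sigma$ and $D$ are the sums of all $N$ terms $X_t$ and $W_t$, respectively.

If $M\le n^5$, we treat each run as one block. Otherwise we cut each run into blocks of $\lceil n^4\rceil$ windows, each followed by a gap of $\lceil n^2\rceil$ windows, with one remainder at the end. There are then $R\sim N/L$ blocks of common length $L\to\infty$. Gaps and remainders hold a fraction $O(1/n)$ of all windows.

Consider each of the three families (blocks, gaps, remainders) separately. Two of its members in the same run depend on states at least $n^2-p$ steps apart. Replacing its members by independent copies therefore costs at most $CN\rho^{n^2-p}\to0$ in total variation.

For fixed real $u$, let $h(z)=e^{iuz}-1-iuz$ if $\alpha>1$, and $h(z)=e^{iuz}-1$ if $\alpha<1$. A sum of $R$ independent blocks, divided by $B$, has characteristic function $[1+\mathbb Eh(Y/B)]^R$. We must find the limit of $R\,\mathbb Eh(Y/B)$, and show that the corresponding quantity vanishes for gaps and remainders.

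### A. The stable case

Let $c<I(2)$ with $\alpha\ne1$, and take $B=b$. We have $|h(z)|\le C\min(|z|,z^2)$ for $\alpha>1$, and $|h(z)|\le C\min(1,|z|)$ for $\alpha<1$. Equations (9) and (10) give $\mathbb E|h(Y/b)|\le C\ell/N$, which disposes of gaps and remainders. They also allow us to take $z_0\to0$ and $z_1\to\infty$ in Eq. (13). Hence $\Sigma/b\Rightarrow Z$, where

$$
\log\mathbb Ee^{iuZ}=\int_0^\infty\big[C_+h(z)+C_-h(-z)\big]\alpha z^{-\alpha-1}dz. \tag{15}
$$

This is a strictly $\alpha$-stable law, with $\mathbb P(\pm Z>z)\sim C_\pm z^{-\alpha}$.

### B. The transition

For $c\ge I(2)$, put $\omega=n-pI(2)$. Along subsequences, either $\omega\le C\sqrt p$ or $\omega/\sqrt p\to\infty$. Here we take the first case, so that $c=I(2)$ and $a\le2+C/\sqrt p$.

Let $\theta=\min(a,2)$. Equation (5), with a Taylor expansion of $\Lambda$ if $a>2$, gives $Ne^{p\Lambda(\theta)}\le C\sqrt p\,b^\theta$. On $W^*\le b$ we have $\overline W^2\le b^{2-\theta}\overline W^\theta$, so Eq. (7) yields

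$$
\mathbb E[Y^2;W^*\le b]\le C\sqrt p\,b^2\ell/N. \tag{16}
$$

Define $B^2=R\,\mathbb E[Y^2;W^*\le b]$ with $\ell=L$. For every $z_0\in(0,1)$, Eq. (13) gives

$$
\liminf B^2/b^2\ge2\log(1/z_0)\,\mathbb E[Q^2;\mathcal A].
$$

Thus $B/b\to\infty$ by Eq. (14), while $B\le Cp^{1/4}b$. Expanding $h$ and using Eqs. (9) and (10), we find

$$
R\,\mathbb Eh(Y/B)=-\tfrac12u^2+O(b^3/B^3)+O(b/B)\to-\tfrac12u^2 .
$$

Gaps and remainders contribute $O(\sqrt p/n)\to0$ by Eqs. (10) and (16). So $\Sigma/B$ is asymptotically standard normal.

### C. The Gaussian case

Now let $\omega/\sqrt p\to\infty$, and write $w=\mathbb EW_0^2$. Then $|\mathrm{Cov}(X_0,X_k)|\le C\rho^kw$. For $k\le p$ this follows from Eq. (7). For $k>p$ it follows from the mixing bound $C\rho^{k-p}(\mathbb EW_0)^2$ and $2\Lambda(1)<\Lambda(2)$. Consequently, uniformly in $\ell$,

$$
\mathbb EY^2=\ell\sigma_p^2+O(w),\qquad\sigma_p^2=\sum_{k\in\mathbb Z}\mathrm{Cov}(X_0,X_k)\le Cw .
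$$

For a lower bound on $\sigma_p^2$, take $\ell=p$ and split $\mathbb EY^2$ according to the first position $t$ of the maximum. Repeat the proof of Eq. (13) for $Y/W_t$ under the density $W_t^2/w$, with Eqs. (3) and (7) replacing Eqs. (6) and (8). This gives

$$
\liminf\frac{\mathbb EY^2}{pw}\ge\mathbb E[\min(Q^2,1);\mathcal A]>0 .
$$

Hence $\sigma_p^2$ is of exact order $w$. With $B^2=N\sigma_p^2$, the independent blocks have total variance asymptotic to $B^2$, and the other two families have variance $o(B^2)$.

It remains to check Lindeberg's condition. Put $\Gamma=B/n^6$, so that $\log\Gamma=p\Lambda'(2)+\omega/2-6\log n+O(1)$. Markov's inequality with the moment of order $2+p^{-1/2}$ gives

$$
\chi_p\equiv\mathbb E[W_0^2;W_0>\Gamma]/w\le Ce^{-(\omega/2-6\log n)/\sqrt p}\to0 .
$$

Weights at most $\Gamma$ contribute $O(L\Gamma)=o(B)$ to $Y$. For fixed $\delta>0$ and large $p$, the event $|Y|>\delta B$ therefore implies $|Y|\le CY'$, where $Y'=\sum_tW_t\mathbf 1_{W_t>\Gamma}$. Separating lags up to $p$ from longer ones, we get

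$$
\mathbb EY'^2\le2Lw\sum_{k=0}^p\min(C\rho^k,\chi_p)+CL^2(w/\Gamma)^2=o(Lw).
$$

Lindeberg's condition follows, and $\Sigma/B$ is again asymptotically standard normal. Normalizing by the median of $|\Sigma|$ combines this case and the previous one into convergence along the full sequence.

### D. The denominator

Let $c>I(1)$, and now truncate the weights at $\Gamma=N\,\mathbb EW_0/n^2$. For $1<\theta<2$,

$$
\frac{\mathbb E[W_0;W_0>\Gamma]}{\mathbb EW_0}\le Cn^2e^{p[\Lambda(\theta)-\theta\Lambda(1)]-(\theta-1)n}.
$$

This vanishes for $\theta$ near one, because $[\Lambda(\theta)-\theta\Lambda(1)]/(\theta-1)\to I(1)$. The truncated sum has variance at most $CNp\Gamma\,\mathbb EW_0=o\big((N\mathbb EW_0)^2\big)$. Thus

$$
D/(N\,\mathbb EW_0)\to1\quad\text{in probability}. \tag{17}
$$

The error of $\hat E$ therefore has scale $\varepsilon_p=B/(N\,\mathbb EW_0)$. The values of $B$ found above show that $-p^{-1}\log\varepsilon_p$ tends to

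$$
\lambda(c)=c+\Lambda(1)-\min_{1\le\theta\le2}\frac{c+\Lambda(\theta)}{\theta}, \tag{18}
$$

where the minimum is attained at $\theta=\alpha$, and $\lambda(\infty)=\infty$.

If instead $c<I(1)$, the proofs of Eqs. (9) and (10), applied to single weights, show that $D/b$ is bounded in probability. Since the law (15) has no atom, $|\Sigma/D|$ stays away from zero in probability. We have proved the following.

**Result 1.** *In the limit (2):*

1. *If $0<c<I(1)$, the estimator is inconsistent: $\lim_{\delta\to0}\limsup\mathbb P(|\hat E-E_0|\le\delta)=0$.*
2. *If $I(1)<c<I(2)$, then $(\hat E-E^{(p)})/\varepsilon_p\Rightarrow Z$, where $\varepsilon_p=b/(N\mathbb EW_0)$ and $Z$ has the stable law (15). Its index lies in $(1,2)$ and both of its tails are heavy.*
3. *If $I(2)\le c\le\infty$, the same convergence holds for a deterministic sequence $\varepsilon_p$, with $Z$ standard normal.*

*In the last two cases, $-p^{-1}\log\varepsilon_p\to\lambda(c)$.*

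The family fitted in Ref. [2] consists of affine images of sums of independent standard lognormal variables. By convergence of types and the central limit theorem, all its weak limits have finite variance. In the stable regime, the Kolmogorov distance from the law of $\hat E$ to this whole family therefore stays bounded away from zero.

## VI. Constructing the Error Bars

In practice neither $\alpha$ nor $C_\pm$ is known. The following recipe, adapted from Romano and Wolf [14], needs neither. Let $1-\eta$ be the desired confidence level.

1. Compute $\hat E$ and $s$ from all $K$ runs by Eq. (1).
2. Set $m=\lceil K/\log K\rceil$. For every subset $J$ of $m$ runs, compute $(\hat E_J-\hat E)/s_J$, taken as zero if $s_J=0$.
3. Let $\hat q_\beta$ be the empirical $\beta$-quantile of these numbers, and report

$$
\big[\hat E-s\,\hat q_{1-\eta/2},\ \ \hat E-s\,\hat q_{\eta/2}\big]. \tag{19}
$$

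The size of the subsets matters. A subsample with $N^\beta$ windows, for fixed $\beta<1$, would replace $c$ by $\beta c$ and so change the stable index. Our choice gives $m/K\to0$ while keeping $\log(mM)/\log N\to1$.

We now prove the coverage when $K\to\infty$ and $c>I(1)$. Let $V_j=U_j-E^{(p)}D_j$. Define $B_k$ so that $|\sum_{j\le k}V_j|/B_k$ has the same median as $|Z|$. For *every* sequence $k$ with $m\le k\le K$, Sec. V applies with the same $c$ and gives $\sum_{j\le k}V_j/B_k\Rightarrow Z$.

*The studentized error.* The $V_j$ are independent and identically distributed, so the necessary conditions for convergence of a triangular array hold [19]. The terms $V_j/B_k$ exceeding $\delta$ in modulus converge to a Poisson process whose intensity is the Lévy measure of $Z$. The total mean of the smaller terms converges. Their total second moment tends, as $p\to\infty$ and then $\delta\to0$, to zero for $\alpha<2$ and to one for $\alpha=2$. The sum of their squares has variance $O(\delta^2)$. It follows that

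$$
\Big(B_k^{-1}\sum_{j\le k}V_j,\ B_k^{-2}\sum_{j\le k}V_j^2\Big)\Rightarrow(Z,[Z]).
$$

Here $[Z]=1$ for $\alpha=2$. For $\alpha<2$, $Z$ is the compensated sum of the Poisson points and $[Z]>0$ is the sum of their squares.

The same necessary conditions, applied to Eq. (17), give $\max_jD_j/\sum_jD_j\to0$ in probability. For $J=\{1,\dots,k\}$,

$$
U_j-\hat E_JD_j=V_j-\frac{D_j}{\sum_JD_i}\sum_JV_i .
$$

The last term, as a vector in $j$, has Euclidean norm $o(B_k)$ in probability. Therefore

$$
(\hat E_J-E^{(p)})/s_J\Rightarrow Z/\sqrt{[Z]}. \tag{20}
$$

The distribution function $F$ of this limit is continuous. To see this for $\alpha<2$, condition on all Poisson points except the one of largest modulus, $z$, which then has a density. The ratio has the form $(z+z')/\sqrt{z^2+z''}$ with $z''>0$, and this function of $z$ takes each value at most twice.

*The centering.* We must show that replacing $E^{(p)}$ by $\hat E$ in step 2 is harmless. Let $m\le k\le k'\le K$ with $k'/k\to\nu\in[1,2]$. Taking powers of characteristic functions and using strict stability gives $\sum_{j\le k'}V_j/B_k\Rightarrow\nu^{1/\alpha}Z$. Hence $B_{k'}/B_k\to\nu^{1/\alpha}$.

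Fix $\vartheta\in(1/\alpha,1)$. Because the sequences were arbitrary, eventually $B_{k'}/B_k\le2^\vartheta$ for all such pairs with $k'\le2k$. Repeated doubling gives

$$
B_K/B_m\le(2K/m)^\vartheta=o(K/m).
$$

Now $\hat E-E^{(p)}$ is of order $B_K/(K\,\mathbb ED_1)$, while $s_J$ is of exact order $B_m/(m\,\mathbb ED_1)$ for $|J|=m$. Their ratio tends to zero in probability. By exchangeability, so does the fraction of subsets on which the ratio exceeds any fixed $\delta$ in modulus.

*The quantiles.* The fraction of subsets with $(\hat E_J-E^{(p)})/s_J\le z$ is a $U$-statistic of order $m$. Its mean tends to $F(z)$ by Eq. (20), and its variance is at most $m/K$ by Hoeffding's bound [20]. The empirical distribution in step 2 thus converges to $F$ in probability, uniformly because $F$ is continuous. So $F(\hat q_\beta)\to\beta$, and Eq. (20) with $k=K$ gives

$$
\mathbb P\big((\hat E-E^{(p)})/s\le\hat q_\beta\big)\to\beta .
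$$

Every subsequence has a further subsequence along which $n/p$ converges, so we need not assume that $c$ exists.

**Result 2.** *Let $p,M,K\to\infty$ in any manner such that $\liminf(\log KM)/p>I(1)$. Then the interval (19) misses $E^{(p)}$ on each side with probability tending to $\eta/2$. Its length is $O(\varepsilon_p)$ in probability, the order of the actual error.*

By the law of large numbers, step 2 may instead use any diverging number of uniformly random subsets. By Result 1, the constant $I(1)$ is also the threshold for consistency of the estimator.

For $\alpha<2$, $F$ is not the standard normal distribution. It is the limit law of self-normalized sums of independent copies of $Z$, and such sums are asymptotically standard normal only when the summands are in the Gaussian domain of attraction [21]. Gaussian quantiles therefore cannot replace $\hat q_\beta$ in general.

## VII. Application: The Ground State Energy

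We first verify the non-lattice condition for the model of Ref. [2]. There $\mathcal H$ is a symmetric $3\times3$ matrix with elements uniform in $(-1,0)$, and $\psi=\phi^\beta$. We take $0\le\beta<1$, since $\beta=1$ has no statistical error.

The numbers $v_i=\log g(i)$ are analytic in the six matrix elements, and they are all equal only when $\phi$ is constant. By symmetry under relabeling, no difference $v_i-v_j$ vanishes identically. An identity $v_1-v_3=q(v_2-v_3)$ would give $q^2=1$ on exchanging labels 1 and 2, and $q=\frac12$ on exchanging 2 and 3. Each such relation therefore holds only on a null set. The ratio $(v_1-v_3)/(v_2-v_3)$ is thus almost surely irrational, as required.

Returning to general $\mathcal H$, let $\Delta$ be the gap from $E_0$ to the lowest excited level that overlaps $\psi$. The spectral expansion gives $E^{(p)}-E_0=e^{-p\tau\Delta+O(1)}$. Since $Z$ has no atoms, the statistical error cannot systematically cancel this bias. For $I(1)<c<\infty$, Result 1 then gives

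$$
\frac{\log|\hat E-E_0|}{\log N}\to-\frac{\min\{\lambda(c),\tau\Delta\}}{c}\quad\text{in probability}. \tag{21}
$$

The function $\lambda$ increases strictly from $\lambda(I(1))=0$. Also $\lambda(c)/c$ is nondecreasing, by Eq. (18) and the inequality $\Lambda(\theta)\ge\theta\Lambda(1)$ for $\theta\ge1$. The accuracy is therefore best at the point $c_*$ where $\lambda(c_*)=\tau\Delta$, namely

$$
c_*=\min_{1<\theta\le2}\frac{\theta\tau\Delta+\Lambda(\theta)-\theta\Lambda(1)}{\theta-1}. \tag{22}
$$

The ratio of the bias to $s$ tends in probability to zero for $c<c_*$, and to infinity for $c>c_*$. Finally, $c_*<I(2)$ exactly when $\tau\Delta<\lambda(I(2))$, that is, when

$$
\tau\Delta<\Lambda'(2)-\Lambda(2)+\Lambda(1). \tag{23}
$$

**Result 3.** *Over all $c>I(1)$, the best accuracy of the single-thread estimator is $|\hat E-E_0|=N^{-\gamma+o(1)}$ in probability, where $\gamma=\tau\Delta/c_*<\frac12$.*

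*For $I(1)<c<c_*$ and $K\to\infty$, the interval (19) covers $E_0$ itself with probability tending to $1-\eta$. Its length is at most $N^{-\lambda(c)/c+o(1)}$, and this exponent approaches $\gamma$ as $c\to c_*$.*

*If Eq. (23) holds and $K\to\infty$, then throughout the Gaussian regime $c\ge I(2)$, every interval $\hat E\pm ks$ with fixed $k$ covers $E_0$ with probability tending to zero.*

Condition (23) is easily met. For $j$ noninteracting copies of any system satisfying our assumptions, with a product trial function, $\Lambda$ is multiplied by $j$ while $\Delta$ is unchanged. The right side of Eq. (23) is positive by strict convexity, so the condition holds for every sufficiently large fixed $j$. For such systems, a projection short enough to give Gaussian statistics leaves a bias that exceeds the statistical error.

For orientation only, one may replace $\Lambda$ by its quadratic (lognormal) approximation, with variance $\sigma^2$ per step. The stable regime is then $\frac12p\sigma^2<\log N<2p\sigma^2$, with $\alpha=\sqrt{2\log N/(p\sigma^2)}$. Writing $y=2\tau\Delta/\sigma^2$, condition (23) becomes $y<1$. The optimal exponent is $\gamma=y/(1+\sqrt y)^2$ in that case, and $\gamma=y/(2+2y)$ otherwise.

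## VIII. Conclusions

We have derived the limiting distribution of the single-thread estimator, keeping both the Markov dependence and the overlap of its weights. The overlap gathers large weights into clusters, and these produce errors of either sign with power-law tails. One recipe gives asymptotically exact error bars in the stable regime, in the Gaussian regime and at the transition. Under Eq. (23), the best estimate of the ground state energy is obtained in the stable regime.

The results are asymptotic for a fixed finite matrix, and we have not bounded or numerically tested the coverage error at finite sample size. Lattice weights, the boundary values $c=0$ and $c=I(1)$, and branching algorithms are not treated.
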